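\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem 3.6}
\newtheorem*{corB}{Corollary 3.7}
\newtheorem*{corC}{Corollary 3.8}
\newtheorem*{thmD}{Theorem 3.9}
\newtheorem*{thmE}{Theorem A}
\newtheorem*{baer}{Theorem (Baer)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{$n$-Quasi-isotopy and claspers: cancellation of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melikhov and Repov\v s proved that every link can be cancelled in a componentwise connected sum, as far as the quotients of the fundamental group functorially invariant under $k$-quasi-isotopy can tell. They asked whether cancellation fails up to $k$-quasi-isotopy itself. We show that for $k=1$ it does not: string links of $m$ components modulo $1$-quasi-isotopy form a finitely generated nilpotent group. For every $k$ the same is true modulo virtual $k$-quasi-isotopy, and even modulo strong $k$-quasi-isotopy together with crossing changes along null-homotopic fingers. The reason is that these relations are implied by $C_N$-equivalence for some $N=N(k,m)$. For $k$-quasi-isotopy proper with $k\ge2$ the question remains open.

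We also show that weak and ordinary $1$-quasi-isotopy coincide for two-component links, and that the Kirk--Livingston conjecture on colored finite type invariants is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The definitions}
We work in the PL category. Let $f$ be a map of a compact $1$-manifold to a $3$-manifold with exactly one double point $z$. Following \cite{MR1}, \cite{MR2}, we call $f$ a \emph{$k$-quasi-embedding} if there are compact polyhedra $P_0=\{z\},P_1,\dots,P_k$ in the $3$-manifold and arcs $J_0,\dots,J_k$ in the $1$-manifold such that
\begin{itemize}
\item $f^{-1}(P_j)\subset J_j$ for $j\le k$;
\item $P_j\cup f(J_j)$ lies in $P_{j+1}$ and is null-homotopic there for $j<k$.
\end{itemize}
It is \emph{strong} if $P_1,\dots,P_k$ can be taken to be $3$-balls. The \emph{weak} version asks only that the inclusions be zero on reduced homology. A \emph{(strong, weak) $k$-quasi-isotopy} of tangles is a generic homotopy, fixed on the boundary, whose singular levels are of the corresponding kind. For $k=0$ this is link homotopy. For $k=1$ the ordinary and the weak conditions say that a lobe of the singular component is null-homotopic, respectively null-homologous, in the complement of the other components. By a strong $(-1)$-quasi-isotopy we mean an arbitrary generic homotopy fixed on the boundary.

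Let $L$ be a link in $S^3$ or a string link in $D^2\times I$, and let $\pi(L)$ be the fundamental group of its complement. A self-crossing change is specified by a \emph{chord}, that is, a framed arc $c$ with both ends on one component. One pushes a finger along $c$ and through the strand at its end; the result is denoted $L^c$. Closing $c$ up by a parallel of an arc of the component gives an element $\lambda\in\pi(L)$, the \emph{class} of $c$. It comes with a meridian $\mu$ of that component. Up to inversion and simultaneous conjugation, the only ambiguity for a given arc is multiplication of $\lambda$ on either side by powers of $\mu$.

For an element $x$ of a group $G$ put $\gen x^G_0=G$, and let $\gen x^G_{j+1}$ be the normal closure of $x$ in $\gen x^G_j$. \emph{Virtual $k$-quasi-isotopy} is the equivalence relation generated by the moves $L\mapsto L^c$ with $\lambda\in\gen\mu^{\pi(L)}_k$.\footnote{The notion is introduced in \cite[\S3.2]{MR1} by requiring the conclusion of Lemma 3.1 there. That conclusion is a condition in the group of one of the two resolutions of a singular link, and we take it in this sense: nothing is required in $\pi(L^c)$.} It is implied by $k$-quasi-isotopy \cite[Lemma 3.1]{MR1}. For $k=1$ the two relations coincide, because $\pi(L)/\gen\mu_1$ is the group of the complement of the other components.

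We call the crossing change $L\mapsto L^c$ \emph{inessential} if $\lambda\in\gen\mu$. In other words, a suitable push-off of the lobe is null-homotopic in the complement of the whole of $L$. Let $\sim_k$ be the equivalence relation generated by strong $k$-quasi-isotopy and inessential crossing changes. Then for $k\ge1$
\begin{equation}\label{chain}
\sim_k\quad\Longrightarrow\quad\text{virtual $k$-quasi-isotopy}\quad\Longrightarrow\quad\text{$1$-quasi-isotopy}.
\end{equation}

\subsection{The problem}
We write $\#$ for the stacking of string links. For links, $L\#L'$ denotes the closure of $S\#S'$, where $S$ and $S'$ are any string links with closures $L$ and $L'$.

A nontrivial knot has no inverse under connected sum, while string links modulo link homotopy form a group \cite{HL}. Problem 1.5 of \cite{MR1} asks on which side $k$-quasi-isotopy falls. Is there a nonnegative integer invariant $\mathcal I$ of $k$-quasi-isotopy that is superadditive under $\#$ and not identically zero? Or is there at least one that satisfies $\mathcal I(L\#L')\ge\mathcal I(L)$ and is unbounded along some sequence of iterated sums? Such an invariant would give a map of a $1$-manifold to $\mathbb R^3$ that is not realizable by topological isotopy.

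The main theorem of \cite{MR1} excludes one source of such invariants. It says that the finest quotient $\G_k(L)$ of $\pi(L)$ that is functorially invariant under $k$-quasi-isotopy is nilpotent. Hence every link can be cancelled at the level of $\G_k$ with its peripheral structure $\mathcal P_k$. This does not settle the problem, since $(\G_k,\mathcal P_k)$ does not determine even the $1$-quasi-isotopy class \cite[Corollary 1.6]{MR1}. The groups $\G_k$ were studied further in \cite{MM}.

Inverses are also known to exist modulo $C_N$-equivalence \cite{Ha} and modulo self $C_N$-equivalence (see \cite{HM}). For two components, self $C_2$-equivalence has been classified \cite{NO} and identified with a relation called $\frac12$-quasi-isotopy \cite{Me1}. The problem itself is recorded as open in \cite[\S1.2 and Example 4.12]{Me2}, even for weak $1$-quasi-isotopy of two-component links.

\subsection{Main results}
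Recall that $C_N$-equivalence is generated by surgeries on simple tree claspers with $N+1$ leaves.

\begin{thmA}
For all $k\ge0$ and $m\ge1$ there is an $N$ such that any two $C_N$-equivalent $m$-component string links, or links, are related by $\sim_k$. In particular they are virtually $k$-quasi-isotopic, and if $k\ge 1$ they are $1$-quasi-isotopic.
\end{thmA}

\begin{corB}
The $m$-component string links form a finitely generated nilpotent group modulo each of the following relations: $1$-quasi-isotopy, virtual $k$-quasi-isotopy, and $\sim_k$. For every link $L$ there is a link $L'$ such that some $L\#L'$ is equivalent to the unlink.
\end{corB}

\begin{corC}
All four parts of \cite[Problem 1.5]{MR1} have a negative answer for $k=1$ and every $m$. For every $k$, they have a negative answer among the invariants that are unchanged by inessential crossing changes.
\end{corC}

For each $k\ge1$, Corollary 3.7 is strictly stronger than cancellation at the level of $(\G_k,\mathcal P_k)$. Indeed, $\sim_k$ preserves this pair for string links, by \cite[Theorem 3.2]{MR1} and the remark after Lemma \ref{stable}. By \eqref{chain} it also preserves the generalized Sato--Levine invariant, which the pair does not determine.

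For two components we can say more.

\begin{thmD}
For two-component links and string links, weak $1$-quasi-isotopy coincides with $1$-quasi-isotopy, and it is implied by $C_8$-equivalence.
\end{thmD}

Thus the link $\mathcal W_2'$ of \cite[\S2.1]{MR1}, conjectured there to be nontrivial up to $1$-quasi-isotopy, is trivial.

The Kirk--Livingston conjecture \cite{KL} predicts that the invariants of colored type $2$ of two-component links with a given linking number form a group of infinite rank. It is proposed in \cite[\S1.2]{Me2} as a route to a positive answer to the problem above. A short argument in the Appendix, independent of our main theorem, disproves it.

\begin{thmE}
For every $r$, the $\Z$-valued invariants of colored type $r$ on any one link homotopy class form a group of finite rank.
\end{thmE}

\subsection{Discussion and remarks}
\emph{(i)} The proof of Theorem 3.6 assigns to each leaf of a clasper a label in a nilpotent group. There are infinitely many labels, but strong $k$-quasi-isotopy lets us trade a leaf for leaves whose labels lie in a fixed finite set. A clasper with many leaves then has many leaves with one label. We keep these, discard the others, and repeat one step further down the series $\gen x_j$. No step is performed merely modulo claspers of higher degree, which is why the process terminates.

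\emph{(ii)} Several ingredients are borrowed. The use of Baer's Theorem and the nesting of balls come from \cite[\S3]{MR1}. Lemma \ref{comb} is a clasper form of the observation in \cite[\S1.2]{MR2} that Milnor's link $\mathcal M_{k+1}$ is strongly $k$-quasi-isotopic to the unlink. Discarding leaves is due to Fleming and Yasuhara \cite{FY}. Splitting followed by a pigeonhole argument on group elements was used for capped gropes by Krushkal and Quinn \cite{KQ}.

\emph{(iii)} The statement one would most like is that $C_N$-equivalence, for large $N$, implies $k$-quasi-isotopy itself. We prove this only for $k\le1$. For $k\ge2$, and for strong $1$-quasi-isotopy, we can neither prove nor disprove it. So the realization problem \cite[Problem 1.1]{MR1} also stays open.

\emph{(iv)} The gap cannot be closed by showing that every inessential crossing change is realizable by a $k$-quasi-isotopy. Let $W$ be the Hopf link with both components Whitehead doubled, as in \cite[Example 3.3]{FY}. Undoing one clasp shows that $W$ is obtained from the unlink by a crossing change along a chord that follows a component of a Whitehead link. This crossing change is inessential.

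On the other hand, substitute $q=e^h$ in the Jones polynomial of $W$ given in \cite{FY}. It differs from that of the unlink by $12h^4+\cdots$, and the components of $W$ are unknotted. The coefficient of $h^4$ in the Jones polynomial of a link divided by those of its components is of type $4$ and is invariant under PL isotopy. It is therefore invariant under $4$-quasi-isotopy \cite[\S1.2]{Me2}. Hence, with our reading of the definition, virtual $k$-quasi-isotopy does not imply $k$-quasi-isotopy for $k\ge4$; compare \cite[Problem 3.4]{MR1}.

\section{Moves realizable by strong $k$-quasi-isotopy}

\subsection{Preliminaries}
We put $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and write $G=\gamma_1G\supset\gamma_2G\supset\cdots$ for the lower central series. For $x\in G$ define subgroups $[G,{}_0x]=G$ and $[G,{}_{j+1}x]=[[G,{}_jx],\gen x]$. The normal closure of $x$ in a subgroup $H\ni x$ is $\gen x[H,\gen x]$, so by induction
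\begin{equation}\label{series}
\gen x^G_j=\gen x\,[G,{}_jx]\subset\gen x\,\gamma_{j+1}G.
\end{equation}

A \emph{noose} is a path in the complement of a tangle that leads from a point next to the tangle to the basepoint. It determines a meridian; we allow both orientations. Finitely many meridians can always be represented by embedded nooses that meet only at the basepoint and otherwise avoid any given $1$-complex. A regular neighborhood of their union is a ball, which meets the tangle in one short arc for each noose. We say that this ball is \emph{spanned} by the given meridians.

We use Habiro's claspers \cite{Ha}. By a \emph{tree} for a tangle $L$ we mean a strict tree clasper. Its leaves are disks transverse to $L$, and its edges are thought of as framed arcs. A leaf is \emph{simple} if it meets $L$ in one point, and a tree is simple if all its leaves are. Surgery on a tree $T$ yields a tangle $L^T$. It differs from $L$ only in a regular neighborhood $B$ of $T$, which is a ball, and it is homotopic to $L$ in $B$ rel $\partial B$.

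We need three standard facts. All the trees and isotopies in them lie in $B$, and a \emph{strand} is a component of the tangle in $B$.

\smallskip
(C1) \cite[Proposition 2.7 and proof of Proposition 3.7]{Ha}. Let leaves $\Delta$ and $\Delta'$ be adjacent to the same node. Without changing $L^T$, the node and these two leaves can be replaced by a single leaf. It consists of two parallel copies of $\Delta$ joined by a band that runs once along $\partial\Delta'$.

\smallskip
(C2) (The zip construction; \cite[\S3.3]{Ha}, \cite[\S4.2]{CT}.) Cut a leaf of $T$ into two disks $\Delta'$ and $\Delta''$ by an arc starting at its edge. Let $T'$ be $T$ with this leaf replaced by $\Delta'$. Then $L^T$ is obtained from $L^{T'}$ by surgery on a tree whose leaves are $\Delta''$ and parallel copies of the other leaves of $T$.

If the other leaves are simple, iteration shows that $L^T$ is obtained from $L^{T'}$ by a sequence of surgeries on simple trees. Each of them has one leaf on a strand through $\Delta''$, one leaf on each of the strands through the other leaves of $T$, and no further leaves.

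\smallskip
(C3) \cite[Proposition 3.1 and its proof]{FY}; see also \cite{MSY}. Let $T$ be simple, and let $A$ be a set of at least two of its strands. Then $L^T$ is obtained from $L$ by a sequence of surgeries on simple trees, each having one leaf on every strand in $A$ and no other leaves.
\smallskip

The following lemma drives both inductions in this section.

\begin{lemma}\label{raise}
Let $k\ge0$, and let $B$ be a ball that meets a tangle $L$ in arcs, all lying on one component of $L$. Then a strong $(k-1)$-quasi-isotopy of the tangle $L\cap B$ in $B$ is a strong $k$-quasi-isotopy of $L$.
\end{lemma}

\begin{proof}
For $k=0$ all crossings in $B$ are self-crossings of one component of $L$. For $k\ge1$, add $P_k=B$ to the given balls, and let $J_k$ be an arc containing the preimage of $B$.
\end{proof}

\subsection{Combs}
A \emph{comb} is a tree whose nodes all lie on a path joining two leaves. The path is its \emph{spine}, these two leaves are its \emph{ends}, and the other leaves are its \emph{teeth}.

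We call the teeth \emph{parallel} if they are simple and there is an embedded rectangle with the following properties. One of its sides is the part of the spine containing the nodes, and the opposite side is an arc of $L$. It contains the edges of the teeth, prolonged by radii of the teeth, and is otherwise disjoint from $L$ and the comb. The ends and the framings of the edges are arbitrary.

\begin{lemma}\label{comb}
Let $k\ge-1$, and let $C$ be a comb for a tangle $L$ with $2k+2$ parallel teeth. Then $L^C$ is strongly $k$-quasi-isotopic to $L$.
\end{lemma}

\begin{proof}
For $k=-1$ this says that $L^C$ is homotopic to $L$. Let $k\ge0$, and let $K$ be the component carrying the teeth. Apply (C1) at the first and at the last node, each time with the tooth as $\Delta$ and the end as $\Delta'$. The result is a comb $C'$ with $2k$ parallel teeth whose ends meet $L$ only in $K$.

The union of $C'$ with the part of the rectangle between its remaining teeth is collapsible. A regular neighborhood $B$ of this union is a ball that meets $L$ only in arcs of $K$. In $B$, the comb $C'$ has $2(k-1)+2$ parallel teeth. Now apply the inductive hypothesis in $B$, and then Lemma \ref{raise}.
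\end{proof}

\subsection{Insertion of commutators}
By a \emph{band} in a tangle we mean a pair of strands that form the two long sides of an embedded strip, the strip being otherwise disjoint from the tangle. A finger is an example.

\begin{lemma}\label{insert}
Let $Y\cup Z$ be a tangle in a ball $Q$, where $Z$ is a band. Let $G=\pi_1(Q\setminus Y,*)$, where $*$ lies on the core of $Z$. Let $k\ge-1$, let $x\in G$ be a meridian, and let $u\in[G,{}_{2k+2}x]$. Then there is a band $Z'$ with the same ends as $Z$ such that
\begin{itemize}
\item[(a)] the core of $Z'$ is homotopic in $Q\setminus Y$, rel ends, to the core of $Z$ with $u$ inserted at $*$;
\item[(b)] $Y\cup Z'$ is strongly $k$-quasi-isotopic to $Y\cup Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=-1$ any band satisfying (a) will do, because $Q$ is a ball.

Let $k\ge0$. Consider the elements $[y,v]$, where $y$ is conjugate to $x^{\pm1}$ and $v\in[G,{}_{2k+1}y]$. This set is closed under conjugation. It is also closed under inversion, since $[y,v]^{-1}=[y^{-1},v]^y$. So $u$ is a product of such elements. The factors can be inserted one after another, and we may assume that $u=[y,v]$.

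Let $K$ be the component of $Y$ to which $y$ belongs. Since $[G,{}_1y]\subset\gen y^G_1$, there are conjugates $y_1=y,y_2,\dots,y_s$ of $y$ generating a subgroup $H$ such that $v\in[H,{}_{2k}y]$.

Isotop $Z$ along a noose of $y$ so that it forms two consecutive clasps with $K$ of opposite signs. Its core then reads $y^{-1}y$ near $*$. A clasp can be slid along its noose. So we may regard the second clasp as formed near $*$ by a finger $Z_1$ of $K$ that runs along the noose and hooks the band $Z$.

Move the basepoint to a nearby point on the core of $Z_1$. Let $B$ be a ball spanned by $y_1,\dots,y_s$ that misses $Z$ and meets $Z_1$ only near the basepoint. The tangle in $B$ consists of $s$ short arcs of $K$, which we call $Y_1$, and a piece of the band $Z_1$. All of these lie on $K$.

The group $\pi_1(B\setminus Y_1)$ maps onto $H$. So $v$ lifts to $[\pi_1(B\setminus Y_1),{}_{2k}y_1]$. By induction, we can insert $v$ into the core of $Z_1$ by a strong $(k-1)$-quasi-isotopy in $B$ that returns $Y_1$ to its place. By Lemma \ref{raise} this is a strong $k$-quasi-isotopy of the whole tangle.

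Finally, slide the clasp back along the modified finger. This restores $Y$, and the core of the resulting band $Z'$ reads $y^{-1}y^v=u$ near $*$.
\end{proof}

\subsection{Chords deep in the lower central series}
Recall that a subgroup is \emph{subnormal} if it is joined to the whole group by a finite chain of subgroups, each normal in the next.

\begin{baer}[\cite{Ba}, {\cite[Theorem 1.6.2]{LS}}]
A group generated by finitely many subnormal cyclic subgroups is nilpotent.
\end{baer}

For a link or string link $L$, let $R_k(L)$ be the subgroup of $\pi(L)$ generated by the subgroups $[\pi(L),{}_{2k+2}x]$ for all meridians $x$. It is normal, and the quotient is the group $\G_{2k}(L)$ of \cite{MR1}. The next lemma is Theorem 3.6 of \cite{MR1}, with a bound independent of $L$ (compare \cite[\S2]{MM}).

\begin{lemma}\label{nilp}
For all $k\ge0$ and $m\ge1$ there is an $n=n(k,m)\ge2$ such that $\gamma_n\pi(L)\subset R_k(L)$ for every $m$-component link or string link $L$.
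\end{lemma}

\begin{proof}
By \eqref{series}, each meridian generates a subnormal subgroup of $\pi(L)/R_k(L)$. Finitely many meridians generate this group, so it is nilpotent by Baer's Theorem.

A set that normally generates a nilpotent group generates it. Hence $\pi(L)/R_k(L)$ is generated by $m$ meridians, one for each component. It is therefore a quotient of the corresponding group of the trivial string link. Choose $n$ to exceed the nilpotency class of the latter.
\end{proof}

\begin{proposition}\label{deep}
Let $c$ be a chord of class $\lambda$ for an $m$-component link or string link $L$, and let $u\in\gamma_n\pi(L)$, where $n=n(k,m)$. Then there is a chord $c'$ of class $\lambda u$, with the same ends, such that $L^{c'}$ is strongly $k$-quasi-isotopic to $L^c$.
\end{proposition}

\begin{proof}
Take the basepoint on $c$. By Lemma \ref{nilp} it suffices to insert into $c$ an element of $[\pi(L),{}_{2k+2}x]$, where $x$ is a meridian. Let $Q$ be a ball spanned by $x$ and by finitely many meridians generating $\pi(L)$, and meeting $c$ only near the basepoint.

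The tangle $L^c\cap Q$ consists of $Y=L\cap Q$ and a band $Z$, which is a piece of the finger. Since $\pi_1(Q\setminus Y)$ maps onto $\pi(L)$, our element lifts to $[\pi_1(Q\setminus Y),{}_{2k+2}x]$. Apply Lemma \ref{insert}. A strong $k$-quasi-isotopy in $Q$ is also one of $L^c$.
\end{proof}

\section{The monoid of string links}

\subsection{Boxes and labels}
Fix $k\ge0$, $m\ge1$ and $n\ge2$; for now $n$ is arbitrary. Let $\Gamma$ be the free group on $x_1,\dots,x_m$ modulo the $n$-th term of its lower central series. By Stallings' Theorem \cite{St}, for every $m$-component string link $L$ there is a unique homomorphism $\rho_L\colon\pi(L)\to\Gamma$ that sends the bottom meridians to $x_1,\dots,x_m$. Its kernel is $\gamma_n\pi(L)$.

Fix one of the components, call it $K$, and let $x$ be the corresponding generator of $\Gamma$. Put $X_j=\gen x^\Gamma_j$. By \eqref{series},
$$\Gamma=X_0\vartriangleright X_1\vartriangleright\dots\vartriangleright X_{n-1}=X_n=\gen x.$$

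Let $\nu$ be a noose starting next to $K$. Consider the loop that goes from the basepoint to the foot of $K$ along the path defining $x$, then up a parallel of $K$, and back along $\nu$. Its image $t(\nu)\in\Gamma$ is the \emph{type} of $\nu$. It is defined up to left multiplication by powers of $x$. The meridian determined by $\nu$ maps to $x^{t(\nu)}$. Following $\nu$ by a loop multiplies the type on the right by the image of that loop.

A \emph{box} for $L$ consists of a ball $B$ and a \emph{tether}. The ball meets $L$ in a string link $\sigma$, with respect to some identification $B\cong D^2\times I$, and all strands of $\sigma$ lie on $K$. The tether is a path outside $L$ and the interior of $B$ from $\partial B$ to the basepoint. A \emph{noose of the box} goes from a strand of $\sigma$, within $B$, to the tether, and then follows the tether. The box has \emph{level $j$} if each strand has a noose of the box with type in $X_j$.

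In that case the meridians of these nooses map into $X_{j+1}$. They normally generate the image of $\pi_1(B\setminus\sigma)$ in $\Gamma$, and since this image is nilpotent, they generate it. Hence
\begin{equation}\label{image}
\rho_L\bigl(\pi_1(B\setminus\sigma)\bigr)\subset X_{j+1}.
\end{equation}
Therefore all nooses of the box that start at a given strand have types in one coset of $X_{j+1}$. This element of $X_j/X_{j+1}$ is the \emph{label} of the strand.

A \emph{tree of level $j$} is a simple tree with all leaves on $K$, together with a tether that makes its regular neighborhood a box of level $j$. Its leaves then have labels. Every simple tree with all leaves on $K$ has level $0$. By \eqref{image}, a simple tree lying in a box of level $j$ has level $j$ when tethered through that box, and its leaves inherit the labels of the strands they meet.

\begin{lemma}\label{stable}
Let $L'$ be obtained from $L$ by replacing the string link $\sigma$ in a box $B$ of level $j$ with another string link $\sigma'$. Suppose that either
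\begin{itemize}
\item[(a)] $\sigma'$ is $C_n$-equivalent to $\sigma$, or
\item[(b)] $j=n-1$.
\end{itemize}
Then $B$ is a box of level $j$ for $L'$, with the same labels.
\end{lemma}

\begin{proof}
We construct a homomorphism $\rho'\colon\pi_1(B\setminus\sigma')\to\Gamma$ with two properties. First, it agrees with $\rho_L$ on $\partial B\setminus L$. Second, corresponding longitudes of $\sigma'$ and $\sigma$ have the same image, up to a power of the meridian.

In case (a), Stallings' Theorem identifies both $\pi_1(B\setminus\sigma)/\gamma_n$ and $\pi_1(B\setminus\sigma')/\gamma_n$ with the free nilpotent group on the bottom meridians. Milnor's invariants of length at most $n$ are invariants of $C_n$-equivalence \cite[Theorem 7.2]{Ha}. So the longitudes correspond under this identification, and hence so do the top meridians. Let $\rho'$ be $\rho_L$ transported by the identification.

In case (b), the image of $\pi_1(B\setminus\sigma)$ lies in $\gen x$ by \eqref{image}, and every positive meridian maps to $x$. Let $\rho'$ send a loop to $x^l$, where $l$ is its total linking number with $\sigma'$, oriented as $K$. All longitudes map to powers of $x$.

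By van Kampen's Theorem, $\rho'$ and the restriction of $\rho_L$ to the exterior of $B$ combine to give a homomorphism $\pi(L')\to\Gamma$. It has the right values on the bottom meridians of $L'$, so it is $\rho_{L'}$.

Now take a noose of the box that runs along $\partial B$. The loop defining its type enters $B$ only to follow strands from one end to the other. By the second property, its types for $L$ and for $L'$ agree up to left multiplication by a power of $x$.
\end{proof}

A regular neighborhood of an inessential chord is a box of level $n-1$ for every $n$, if suitably tethered. So the proof of (b) also shows that an inessential crossing change preserves all nilpotent quotients of the group of a string link, with their peripheral structures.

\subsection{Finitely many labels suffice}
Put $d=2k+2$.

\begin{lemma}\label{excess}
For each $j$ there is a function $\|\cdot\|\colon X_j/X_{j+1}\to\{0,1,2,\dots\}$ with the following properties.
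\begin{itemize}
\item[(a)] The set $S_j=\{\tau:\|\tau\|=0\}$ is finite.
\item[(b)] If $\|\tau\|>0$, there is an $a\in X_j$, conjugate in $\Gamma$ to some $x_i^{\pm1}$, such that $\|\tau a^e\|<\|\tau\|$ for $e=1,\dots,d$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $X_j$ is generated by conjugates of the $x_i$. It is finitely generated, being a subgroup of $\Gamma$, so finitely many of these conjugates suffice.

A nilpotent group with a finite generating set $A$ is a product $\gen{b_1}\cdots\gen{b_s}$ of cyclic subgroups with $b_i\in A$, repetitions allowed. This follows by induction on the class $c$. Indeed, $\gamma_c$ is central and is generated by finitely many left-normed commutators $[a_1,\dots,a_c]$ with $a_i\in A$. The $e$-th power of such a commutator is $[a_1^e,a_2,\dots,a_c]$, which is a product of powers of generators in a pattern independent of $e$.

So there are $b_1,\dots,b_s\in X_j$, each conjugate to some $x_i$, such that every $\tau\in X_j/X_{j+1}$ is represented by a word $b_1^{e_1}\cdots b_s^{e_s}$. Let $\|\tau\|$ be the minimum, over all such words, of the sum of the distances from the $e_i$ to the interval $[0,d-1]$. Then $|S_j|\le d^s$.

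If $\|\tau\|>0$, write a minimizing word as $u\,b_i^{e_i}v$ with $e_i\notin[0,d-1]$. Take $a=(b_i^{-1})^v$ if $e_i\ge d$, and $a=b_i^v$ if $e_i<0$. Multiplication by $a^e$ moves the exponent $e_i$ by $e$ towards the interval. For $1\le e\le d$ it does not move it past the interval.
\end{proof}

Let $\approx$ be any equivalence relation on $m$-component string links that is implied by strong $k$-quasi-isotopy. We call a tree $T$ for $L$ \emph{negligible} if $L^T\approx L$. In the next two propositions, ``all trees'' means trees for all $m$-component string links.

\begin{proposition}\label{reduce}
Let $M\ge n+1$. Suppose that all trees of level $j$ with $M$ leaves and with all labels in $S_j$ are negligible. Then all trees of level $j$ with $M$ leaves are negligible.
\end{proposition}

\begin{proof}
Let $T$ be a tree of level $j$ for $L$ with $M$ leaves. We use induction on the sum of $\|\tau\|$ over the labels $\tau$ of its leaves. If the sum is zero, the hypothesis applies. Otherwise pick a leaf $\Delta$ whose label $\tau$ has $\|\tau\|>0$, and let $a$ be given by Lemma \ref{excess}.

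Since $\rho_L$ is onto, $a$ is the image of a meridian of $L$. Represent this meridian by a noose that arrives at the edge of $\Delta$ and continues along $T$ and the tether. Along this noose attach $d$ parallel teeth to the edge of $\Delta$, and call the resulting tree $\hat T$. We compute $L^{\hat T}$ in two ways.

First, apply (C1) repeatedly to the part of $\hat T$ that lies beyond the new teeth, as seen from $\Delta$, until it becomes a single leaf. What remains is a comb with $2k+2$ parallel teeth. By Lemma \ref{comb},
\begin{equation}\label{first}
L^{\hat T}\approx L.
\end{equation}

Second, apply (C1) at the $d$ new nodes in turn, starting next to $\Delta$. Each time double the leaf that comes from $\Delta$, and run the band along the boundary of the tooth. We get a tree $T^*$ with $L^{T^*}=L^{\hat T}$. It has the same leaves as $T$, except that $\Delta$ is replaced by a disk $\Delta^*$ containing $2^d$ parallel copies $\Delta_A$ of $\Delta$. These are indexed by the subsets $A$ of the set of teeth. Within $\Delta^*$, the way from $\Delta_A$ to the edge leads once around each tooth in $A$.

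A half-twist on the edge of a tooth reverses the direction in which that tooth is passed. We choose these half-twists so that every tooth is passed in the direction of $a$. Shrinking $\Delta^*$ to $\Delta_\varnothing$ gives back $T$, up to twisting of its edge. We choose the framing of the spine so that it gives exactly $T$.

Let $B$ be a regular neighborhood of $T^*$, with the old tether. If $t$ is the type of the noose of $\Delta$, then the strand through $\Delta_A$ has a noose of type $ta^{|A|}$. Since $a\in X_j$, the box $B$ has level $j$, and this strand has label $\tau a^{|A|}$. The other strands have the labels of the other leaves of $T$.

By (C2), $L^{T^*}$ is obtained from $L^T$ by a sequence of surgeries on simple trees in $B$ with $M$ leaves. Each of them has one leaf on the strand through some $\Delta_A$ with $A\ne\varnothing$, and its other leaves lie on the strands of the other leaves of $T$. As $M-1\ge n$, all the string links that occur in $B$ are $C_n$-equivalent. So by Lemma \ref{stable}(a) the level and the labels of $B$ never change.

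Thus each tree in the sequence has level $j$ and has the labels of $T$, except that $\tau$ is replaced by $\tau a^e$ for some $e$ with $1\le e\le d$. These trees are negligible by induction, so $L^T\approx L^{T^*}$. Together with \eqref{first} this gives $L^T\approx L$.
\end{proof}

\begin{proposition}\label{pigeon}
Let $M'\ge n+1$ and $M=|S_j|(M'-1)+1$. If all trees of level $j+1$ with $M'$ leaves are negligible, then all trees of level $j$ with $M$ leaves are negligible.
\end{proposition}

\begin{proof}
By Proposition \ref{reduce} it suffices to consider a tree $T$ of level $j$ with $M$ leaves and all labels in $S_j$. Some $M'$ of its leaves have the same label $\tau$. By (C3), surgery on $T$ is a sequence of surgeries on simple trees in the box of $T$ that have $M'$ leaves, lying on the corresponding strands. By Lemma \ref{stable}(a), all leaves of each of these trees have label $\tau$.

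Let $t\in X_j$ represent $\tau$. Prolong the tether of such a tree by a loop that maps to $t^{-1}$. Then all the types lie in $X_{j+1}$. So the tree has level $j+1$ and is negligible.
\end{proof}

\subsection{Cancellation and nilpotence}
Now take $n=n(k,m)$ from Lemma \ref{nilp}, and let $\approx$ be $\sim_k$.

\begin{proposition}\label{last}
Every tree of level $n-1$ is negligible.
\end{proposition}

\begin{proof}
Surgery on the tree is realized by a sequence of crossing changes in its box $B$. By Lemma \ref{stable}(b), $B$ has level $n-1$ at every stage. Consider one crossing change $L_1\mapsto L_1^c$, where $c\subset B$.

Join the midpoint of $c$ to the tether within $B$. The two halves of $c$ then give nooses of the box, and their types $t,t'$ lie in $X_{n-1}=\gen x$. Base the class $\lambda$ of $c$ by a path running up along $K$, so that $\mu$ is the bottom meridian. Then $\rho_{L_1}(\lambda)=t\,t'^{-1}\in\gen x$. Hence $\lambda\in\gen\mu\,\gamma_n\pi(L_1)$.

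By Proposition \ref{deep}, $L_1^c$ is strongly $k$-quasi-isotopic to $L_1^{c'}$ for a chord $c'$ with class in $\gen\mu$. The crossing change along $c'$ is inessential, so $L_1^c\sim_kL_1$.
\end{proof}

\begin{theorem}\label{main}
For all $k\ge0$ and $m\ge1$ there is an $N$ such that any two $C_N$-equivalent $m$-component string links, or links, are related by $\sim_k$. In particular they are virtually $k$-quasi-isotopic, and if $k\ge1$ they are $1$-quasi-isotopic.
\end{theorem}

\begin{proof}
Put $M_{n-1}=n+1$, and $M_j=|S_j|(M_{j+1}-1)+1$ for $j=n-2,\dots,0$. By the symmetry of $\Gamma$ we may use the same numbers for every component $K$. By Proposition \ref{last} and descending induction using Proposition \ref{pigeon}, all trees of level $j$ with $M_j$ leaves are negligible. For $j=0$ this says that every simple tree with $M_0$ leaves, all on one component, is negligible.

Let
$$N=m(M_0-1)=mn\,|S_0|\cdots|S_{n-2}|.$$
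A simple tree with $N+1$ leaves has at least $M_0$ leaves on some component. By (C3) it is negligible. This proves the theorem for string links.

Now let $T$ be a tree for a link $L$. Join the components of $L$ by arcs disjoint from $T$, and cut $S^3$ along a thin disk that follows these arcs and meets each component once, positively. This presents $L$ and $L^T$ as the closures of string links $S$ and $S^T$. Strong $k$-quasi-isotopies and inessential crossing changes remain such after closure.
\end{proof}

\begin{corollary}\label{group}
The $m$-component string links form a finitely generated nilpotent group modulo each of the following relations: $1$-quasi-isotopy, virtual $k$-quasi-isotopy, and $\sim_k$. For every link $L$ there is a link $L'$ such that some $L\#L'$ is equivalent to the unlink.
\end{corollary}

\begin{proof}
Each of these relations is compatible with stacking. By Theorem \ref{main}, the quotient monoid is a homomorphic image of the monoid of string links modulo $C_N$-equivalence. The latter is a finitely generated nilpotent group \cite[Theorem 5.4]{Ha}. If $L$ is the closure of $S$, let $L'$ be the closure of an inverse of $S$.
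\end{proof}

\begin{corollary}
All four parts of \cite[Problem 1.5]{MR1} have a negative answer for $k=1$ and every $m$. For every $k$, they have a negative answer among the invariants that are unchanged by inessential crossing changes.
\end{corollary}

\begin{proof}
In either case the invariant $\mathcal I$ in question is an invariant of $\sim_k$. In all four parts it satisfies $\mathcal I(L\#L')\ge\mathcal I(L)$. Let $U$ be the trivial link or string link, and let $L'$ be an inverse of $L$. Then
$$\mathcal I(U)\le\mathcal I(U\#L)=\mathcal I(L)\le\mathcal I(L\#L')=\mathcal I(U).$$
So $\mathcal I$ is constant. If it is also superadditive, it is zero.
\end{proof}

\subsection{Two components}

\begin{theorem}
For two-component links and string links, weak $1$-quasi-isotopy coincides with $1$-quasi-isotopy, and it is implied by $C_8$-equivalence.
\end{theorem}

\begin{proof}
Let $c$ be a chord on $K$ whose lobe has linking number zero with the other component $K'$. Its class $\lambda$ maps to $\gamma_2$ of the group $\pi(K')=\pi(L)/\gen\mu_1$. This group has cyclic abelianization, so $\gamma_2\pi(K')=\gamma_n\pi(K')$ for all $n\ge2$. Hence $\lambda\in\gen\mu_1\gamma_n\pi(L)$ for $n=n(1,2)$. By Proposition \ref{deep}, $L^c$ is strongly $1$-quasi-isotopic to $L^{c'}$ for a chord $c'$ with class in $\gen\mu_1$. The crossing change along $c'$ is a $1$-quasi-isotopy. This proves the first assertion.

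For the second, it suffices to treat string links. Apply \S\S3.1--3.2 with $k=1$, $m=n=2$ and $j=0$, taking $\approx$ to be $1$-quasi-isotopy. Then $X_0/X_1\cong\Z$ is generated by a meridian of $K'$, and we may take $S_0=\{0,1,2,3\}$.

A simple tree with $9$ leaves has $5$ leaves on one component. By (C3) and Proposition \ref{reduce}, it remains to consider a tree of level $0$ with $5$ leaves and labels in $S_0$. Two of its strands have the same label. By (C3), the surgery is a sequence of crossing changes between these two strands inside the box. The box is a ball disjoint from $K'$, so the linking number of each lobe with $K'$ is, up to sign, the difference of the two labels. This is zero, and the first assertion applies.
\end{proof}

\section*{Appendix. Colored finite type invariants have finite rank}

Extend a link invariant $v$ to singular links by Vassiliev's skein relation. It has \emph{colored type $r$} if it vanishes on all singular links with $r+1$ double points, each of which is a self-intersection of a component \cite{KL}, \cite{Me2}.

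\begin{proof}[Proof of Theorem A]
Let $v$ have colored type $r$ on a link homotopy class $\mathcal H$ of $m$-component links. We first recall why $v$ is unchanged by surgery on a simple tree with $r+2$ leaves, all on one component (compare \cite[\S6]{Ha}, \cite{Me1}).

Realize the surgery by modifying only the strand through one of the leaves. Pulling the strand out of any other leaf is then a set of self-crossing changes. These $r+1$ sets have disjoint supports, and performing any nonempty collection of them undoes the surgery. So the jump of $v$ is, up to sign, the alternating sum of the values of $v$ over all collections. This is a linear combination of values on singular links with $r+1$ self-intersections, and so it vanishes.

By (C3), $v$ is therefore invariant under $C_N$-equivalence for $N=m(r+1)$, and this equivalence implies link homotopy. Let $G$ be the group of $m$-component string links modulo $C_N$-equivalence, and let $G_0$ be the subgroup of link homotopically trivial ones. Since $G$ is finitely generated and nilpotent \cite[Theorem 5.4]{Ha}, $G_0$ is finitely generated.

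Fix a string link $S$ with closure in $\mathcal H$. A chord for a closure can be pushed into the string link. So every link in $\mathcal H$ is the closure of a string link that is link homotopic to $S$, and hence $C_N$-equivalent to $S\#g$ for some $g\in G_0$. Thus $v$ is determined by the linear function $\varphi\colon\Z G_0\to\Z$ that sends $g$ to the value of $v$ on the closure of $S\#g$.

For $g\in G_0$, the element $g-1$ is represented by a linear combination of singular string links with one self-intersection. Hence $\varphi$ vanishes on all products $g_0(g_1-1)\cdots(g_{r+1}-1)$. These span $I^{r+1}$, where $I$ is the augmentation ideal of $\Z G_0$. So the group of all such $v$ embeds in $\operatorname{Hom}(\Z G_0/I^{r+1},\Z)$. This group has finite rank because $G_0$ is finitely generated.
\end{proof}

Two-component links with a given linking number form one link homotopy class, so the case $m=r=2$ disproves the Kirk--Livingston conjecture.

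\end{document}
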